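\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\Co{{\rm Co}_0}
\def\C{{\mathcal C}}
\def\rk{{\rm rk}\,}
\def\rA{{\sf A}}
\def\rE{{\sf E}}
\def\eps{\varepsilon}
\def\Nb{\overline{N}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The fixed-point subspaces of the Leech lattice\\ in characteristic different from $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Lambda$ be the Leech lattice and $A$ an abelian group without $2$- and $3$-torsion. We classify the fixed-point subgroups of $\Lambda\otimes A$ up to the action of the Conway group. For $A=\Z$, H\"ohn and Mason found $290$ orbits. Over a field of characteristic $5$, $7$ or $13$ there are $308$, $296$ and $293$ orbits respectively. Over every other field of characteristic different from $2$ and $3$ there are $290$.
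\end{abstract}

\section{Introduction}

Let $\Lambda$ be the \emph{Leech lattice} and let $\Co$ be its isometry group, the \emph{Conway group}~\cite{Conway}. If $A$ is an abelian group, then $\Co$ acts on $\Lambda\otimes A$, and every subgroup $H\subseteq\Co$ has a \emph{fixed-point subgroup}
$$(\Lambda\otimes A)^H=\{v\in\Lambda\otimes A\mid hv=v \text{ for all } h\in H\}.$$
These subgroups are permuted by $\Co$. H\"ohn and Mason~\cite{HM} showed that for $A=\Z$ they fall into $290$ orbits. We extend their theorem as follows.

\begin{thm}\label{main}
Let $A\neq0$ be an abelian group with no elements of order $2$ or $3$. Put $\delta_p=1$ if $A$ has an element of order $p$, and $\delta_p=0$ otherwise. The number of $\Co$-orbits of fixed-point subgroups of $\Lambda\otimes A$ is
$$290+20\,\delta_5+6\,\delta_7+3\,\delta_{13},$$
unless $5A=0$, in which case it is $308$.
\end{thm}

\begin{cor}\label{fields}
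Let $k$ be a field of characteristic $p\neq2$, $3$. The number of $\Co$-orbits of fixed-point subspaces of $\Lambda\otimes k$ is $308$ for $p=5$, $296$ for $p=7$, $293$ for $p=13$, and $290$ in all other cases.
\end{cor}

Representatives of the $29$ additional orbits are listed in Table~\ref{table} in Section~\ref{final}. They come from groups that fix more vectors modulo $p$ than they do in $\Lambda$. The drop from $310$ to $308$ occurs because two of the $290$ lattices acquire a larger stabilizer modulo~$5$, and then fall into one of the additional orbits. We do not obtain a classification in characteristic $2$ or $3$.

\medskip

The extra fixed vectors are measured by $H^1(H,\Lambda)$. This group is also the obstruction for a finite group of \emph{affine} isometries of $\Lambda$ to fix a lattice point. The obstruction matters when symmetry groups of hyperk\"ahler manifolds are compared with subgroups of $\Co$; see Marquand and Muller~\cite{MM} and Zheng~\cite{Zheng}. Our proof determines, for every prime $p\geq5$, the subgroups of $\Co$ which are maximal with a given fixed space modulo $p$ and have $p$-torsion in $H^1$, by determining these fixed spaces.

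\medskip

Before~\cite{HM}, lattice stabilizers were studied by Curtis~\cite{Curtis} and, for cyclic groups, by Harada and Lang~\cite{HL}. Shimada~\cite{Shimada} recently classified the involutions among the affine isometries of $\Lambda$. For $\Lambda/p\Lambda$, Fawcett, M\"uller, O'Brien and Wilson~\cite{FMOW} showed that $\Co$ has no regular orbit on vectors when $p=3$, $5$, $7$. We know of no earlier classification of the fixed-point subspaces modulo a prime dividing $|\Co|$.

We rely on Table~1 of~\cite{HM}, which was obtained by computer, on the local structure of $\Co$~\cite{Wilson,Atlas}, and on the theory of deep holes~\cite{CPS,Borcherds}. No further machine calculation is needed. Studying a stabilizer through the lattice points nearest to a fixed point is the analogue modulo $p$ of the use of short vectors modulo $2$ in~\cite{Conway,Curtis,HM}.

\medskip

Section~\ref{general} contains generalities on fixed points modulo $p$. The additional orbits are constructed in Section~\ref{construction}. In Section~\ref{final} we tabulate them, deduce Theorem~\ref{main}, and comment on the two remaining primes.

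\section{Fixed points modulo a prime}\label{general}

Throughout, $p\geq5$ is a prime and $V=\Lambda/p\Lambda$. The image in $V$ of a sublattice $L$ is $\overline L$. A vector or subspace of $V$ is \emph{singular} if the bilinear form vanishes on it modulo $p$. The pointwise stabilizer in $\Co$ of a subspace $W$ is $S(W)$. For $g\in\Co$ we write $C(g)$ and $N(g)$ for the centralizer and normalizer of $\gen g$, and $N_H(g)=H\cap N(g)$.

By ``no.~$n$'' we mean entry $n$ of~\cite[Table~1]{HM}, which gives the rank, the genus and the pointwise stabilizer of each of the $290$ lattices. We call these groups \emph{lattice stabilizers}. Facts about specific groups that are stated without proof are from~\cite{Atlas,Wilson}.

\paragraph{Exceptional subgroups.}
Let $H\subseteq\Co$. The Smith normal form of the map $v\mapsto(hv-v)_{h\in H}$ provides a basis $b_i$ of $\Lambda$ and integers $d_i\geq0$ such that, for every $A$,
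\begin{equation}\label{smith}
(\Lambda\otimes A)^H=\bigoplus_i\, b_i\otimes A[d_i],\qquad A[d]=\{a\in A\mid da=0\}.
\end{equation}
The $b_i$ with $d_i=0$ span $\Lambda^H$, and
$$H^1(H,\Lambda)=(\Lambda\otimes\Q/\Z)^H\big/(\Lambda^H\otimes\Q/\Z)\cong\bigoplus_{d_i\neq0}\Z/d_i\Z .$$
We call $H$ \emph{$p$-exceptional} if this group has $p$-torsion, or equivalently if $V^H\neq\overline{\Lambda^H}$. A fixed-point subspace $W\subseteq V$ is \emph{exceptional} if $S(W)$ is $p$-exceptional. If $H$ is $p$-exceptional then $V^H$ is exceptional, because $S(V^H)$ contains $H$ and has the same fixed space.

Restriction to a Sylow $p$-subgroup $P$ of $H$ is injective on the $p$-part of $H^1$. Hence
\begin{equation}\label{res}
V^H\cap\overline{\Lambda^P}=\overline{\Lambda^H},
\end{equation}
and $P$ is $p$-exceptional if $H$ is.

Let $g$ be an isometry of order $p$ of a unimodular lattice $L$, and suppose that $L_g=(L^g)^\perp$ has rank $(p-1)m$. Since $L$ projects onto $L_g^*$, we have $H^1(\gen g,L)=L_g/(g-1)L_g^*$, a group of order $p^m/\det L^g$. For $\Lambda$ this gives the last row below.
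$$\begin{array}{l|cccccccc}
\text{class}&5A&5B&5C&7A&7B&11A&13A&23AB\\\hline
\text{trace}&-6&4&-1&-4&3&2&-2&1\\
\rk\Lambda^g&0&8&4&0&6&4&0&2\\
\det\Lambda^g&1&5^4&5^3&1&7^3&11^2&1&23\\
\dim_{\F_p} H^1&6&0&2&4&0&0&2&0
\end{array}$$
The part of $|\Co|$ prime to $6$ is $5^4\cdot7^2\cdot11\cdot13\cdot23$, and there are no elements of order $25$ or $49$. A group of order $49$ meets class $7A$, since $49\nmid24+48\cdot3$. We conclude:

\begin{lem}\label{primes}
If $H$ is $p$-exceptional, then $p\in\{5,7,13\}$. If $p=7$ or $13$, then $H$ contains an element of order $p$ without non-zero fixed vectors in $\Lambda$. \qed
\end{lem}

If a group $T$ of order $25$ has $a$, $b$, $c$ subgroups of classes $5A$, $5B$, $5C$, then $a+b+c=6$, and averaging traces gives
\begin{equation}\label{abc}
\rk\Lambda^T=4(b-a)/5 .
\end{equation}
We call $T$ \emph{pure} if $c=6$.

\paragraph{Fixed-point-free elements.}
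Let $g$ be of class $5A$, $7A$ or $13A$, and put $E=V^g$. Then $1+g+\dots+g^{p-1}=0$ and $\dim E=24/(p-1)$. The space $E=(g-1)^{p-2}V$ is singular, since $E^\perp=(g-1)V$. Every non-zero fixed-point subspace contained in $E$ is exceptional.

For $v\in\Lambda$ representing a vector of $E$, put $v'=(g-1)v/p$. This identifies $E$ with $\Lambda/(g-1)\Lambda$, the dual of $E$. So $[v,w]=(v',w)\bmod p$ is a non-degenerate form on $E$. It is alternating, because $(v',v)=-p\,(v',v')/2$. If $n^{-1}gn=g^{\mu(n)}$, then $[nv,nw]=\mu(n)[v,w]$. The words \emph{isotropic} and \emph{non-degenerate} will always refer to this form. The construction applies equally to a fixed-point-free isometry of any even lattice of determinant prime to $p$.

We have $C(g)=\gen g\times\Gamma$ with $\Gamma=2.J_2$, $2.A_7$, $2.A_4$ for $p=5$, $7$, $13$, and $\mu:N(g)\to\F_p^*$ is onto. The $\Gamma$-module $E$ is the reduction of a faithful complex representation of degree $6$, $4$, $2$. Put $\Nb=N(g)/\gen g$. For $W\subseteq E$, let $X(W)$ be its pointwise stabilizer in $\Nb$.

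\begin{lem}\label{fpf}
\begin{itemize}\itemsep0pt
\item[(a)] $\Nb$ acts faithfully on $E$ and contains the scalars. The quotient $\Nb/\F_p^*$ is $J_2{:}2$, $S_7$, $S_4$ respectively.
\item[(b)] Let $0\neq W\subseteq E$ be a fixed-point subspace with $p\nmid|X(W)|$. Then $W=E^{X(W)}$, and every $\Co$-conjugate of $W$ in $E$ is an $\Nb$-conjugate.
\item[(c)] Let $X\subseteq\Nb$ have order prime to $p$. Then $E^X$ is non-degenerate if $X\subseteq\Gamma$, and isotropic otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(a) The kernel on $E$ lies in $\Gamma=\ker\mu$. It acts trivially on each $(g-1)^iV/(g-1)^{i+1}V$, so it is a normal $p$-subgroup of $\Gamma$, and hence trivial. Since $-1\in\Gamma$, all composition factors of $E$ are faithful. As $\Gamma$ has no smaller faithful representation in characteristic $p$~\cite{JLPW}, $E$ is absolutely irreducible. So $\Nb$ modulo its scalars embeds in ${\rm Aut}(\Gamma)$. Now compare $|\Nb|=(p-1)|\Gamma|$ with $|{\rm Aut}(\Gamma)|=|\Gamma|$.

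(b) Here $\gen g$ is a Sylow subgroup of $H=S(W)$, so it acts freely on the non-trivial cosets of $N_H(g)$ in $H$. Let $v$ be fixed by $N_H(g)$. Each free orbit contributes $0$ to $\sum_{h\in H/N_H(g)}hv$, so this $H$-invariant sum equals $v$. This proves the first claim. The second follows from Sylow's theorem in $H$.

(c) In the first case $E^X$ has an invariant orthogonal complement. In the second, $X$ contains an element with $\mu\neq1$.
\end{proof}

\paragraph{Nearest lattice points.}
Let $w=v+p\Lambda\in V$ and $x=v/p$. An element $h$ fixing $w$ acts on $\Lambda$ by the affine isometry $\xi\mapsto x+h(\xi-x)$. It therefore permutes the lattice points nearest to $x$. If $(v,v)<p^2$, the origin is the only such point, so
\begin{equation}\label{short}
(v,v)<p^2\ \text{ and }\ hw=w\quad\Longrightarrow\quad hv=v .
\end{equation}

We use the following facts from~\cite{CPS,Borcherds}. The squared distance from $x$ to $\Lambda$ is at most $2$, with equality exactly for the deep holes. The order of a deep hole modulo $\Lambda$ is the height of the associated primitive norm zero vector of ${\rm II}_{25,1}$, and this is the Coxeter number of its Niemeier lattice. Thus the deep holes of order $5$ are those of type $\rA_4^6$, and they are all equivalent.

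The $30$ points nearest to such a hole $x$ form six pentagons. These are centred at $x$ and span mutually orthogonal $4$-spaces. The group $D$ of the hole has order $30000$. It has a normal subgroup $B$ of order $125$, the glue code. This is a self-orthogonal subspace of $\F_5^6$, and the entries of a word are the amounts by which it rotates the six pentagons. The quotient $D/B$ permutes the pentagons as $PGL_2(5)$, with kernel of order $2$. We call the line of $\Lambda/5\Lambda$ spanned by $5x$ a \emph{hole line}. Its pointwise stabilizer is $D$.

\section{Construction of the exceptional subspaces}\label{construction}

\subsection{The primes $13$ and $7$}

\begin{prop}\label{seven}
There are three orbits of exceptional subspaces for $p=13$, and six for $p=7$.
\end{prop}

\begin{proof}
By Lemma~\ref{primes} we must classify the non-zero fixed-point subspaces $W\subseteq E$. Since $\Nb$ contains the scalars, the stabilizer of a line $W$ in $\Nb/\F_p^*$ is the isomorphic image of $X(W)$.

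Let $p=13$. The elements of order $4$ and $3$ of $S_4\subset PGL_2(13)$ are diagonalizable. So $S_4$ has orbits of lengths $6$ and $8$ on the $14$ lines, and every line is a fixed-point subspace. Together with $E$, this gives three orbits by Lemma~\ref{fpf}(b).

Let $p=7$. An element of order $5$ is irreducible on $E$. An involution of $A_7$ lifts to an element of $\Gamma$ with square $-1$, which has no eigenvector. So the stabilizer of a line in $A_7$ has order $1$, $3$, $9$, $7$ or $21$. The lifts of order $3$ of $(123)$ and $(123)(456)$ have eigenvalues $(2,2,4,4)$ and $(1,1,2,4)$. Hence a Sylow $3$-subgroup of $\Gamma$ acts through four distinct characters. Each of its eigenlines is a fixed-point subspace, and has an $S_7$-orbit of length at least $5040/18=280$.

The $120$ Sylow $7$-subgroups each fix a line. No line is fixed by two of them, and these lines lie outside the previous orbit. Since $E$ has $400$ lines, there are exactly two orbits of lines, and an element of order $7$ fixes just one line. The two orbits are not fused in $\Co$, as their stabilizers have different Sylow $7$-subgroups.

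Now let $W\neq E$ have dimension at least $2$. Lemma~\ref{fpf}(b) applies, and $W$ is fixed by an element $x\in\Nb$ of order $2$ or $3$. If $x$ has order $3$, then $W$ is the fixed plane of the lift of $(123)(456)$, or one of the two eigenplanes of the lift of $(123)$, up to conjugacy. The last two planes are interchanged by $(12)$.

If $x$ has order $2$, its image in $S_7$ is odd. It is not a transposition, since $x$ would then commute with an element of order $5$. So we may take the image to be $(12)(34)(56)$. Such an $x$ exists, because the group $7{:}6$ stabilizes a line. Lifts of disjoint transpositions anticommute, so a lift of $(13)(24)$ conjugates $x$ to $-x$. Thus $x$ has two eigenplanes, and they are conjugate.

We have found three planes. The first is non-degenerate and the other two are isotropic. For an isotropic plane $W$, Lemma~\ref{fpf}(c) gives $X(W)\cap\Gamma=1$, so $X(W)$ is cyclic. No $3$-cycle commutes with $(12)(34)(56)$ in $S_7$, so the two isotropic planes are not conjugate. With $E$ and the lines, we obtain six orbits.
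\end{proof}

\subsection{The fixed space of an element of class $5C$}

For the rest of this section $p=5$. Fix $z$ in class $5C$ and put $Z=\gen z$. The lattice $L=\Lambda^z$ is no.~122. It is spanned by vectors $e_i$ ($i\in\F_5$) with $\sum e_i=0$ and $(e_i,e_j)=5\delta_{ij}-1$. Its minimal vectors are the $\pm e_i$, and its norms are congruent to $0$ or $\pm1$ modulo $5$.

The pointwise stabilizer of $L$ is $Y{:}4$, where $Y=5^{1+2}$ has centre $Z$. The group $N(z)$ has order $120000$, normalizes $Y$, and induces $\{\pm1\}\times S_5$ on $L$. Also $|C(z)|=30000$. The involutions of $Y{:}4$ are conjugate, centralize $z$ and invert $Y/Z$. They fix $e_0$ and $e_1$, so they lie in ${\rm McL}$ and have trace $8$.

Let $\eps$ be the negative of such an involution. Then $\Lambda^\eps\cong\rE_8(2)$ is no.~14. Its pointwise stabilizer is $O=2^{1+8}_+$, with centre $\gen\eps$. On the orthogonal complement, $O$ acts by its irreducible representation of degree $16$. The quotient $C(\eps)/O$ is the rotation subgroup of $W(\rE_8)$.

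Write $V=V_+\oplus V_-$ for the eigenspaces of $\eps$. As $\eps=-1$ on $L$, the element $z$ is fixed-point-free on $\Lambda^\eps$, and
$$V^z=U\oplus R,\qquad U=V_+^z\ \text{ of dimension }2,\qquad R=V_-^z=\overline L .$$
The singular vectors of $R$ form its radical $R_0=\{\sum x_ie_i\mid\sum x_i=0\}$, and $U\oplus R_0$ is singular. Since $\eps$ is trivial on $V^z/R$ and inverts $Y/Z$, the group $Y$ acts trivially on $V^z/R$.

The fixed-point-free elements of order $5$ in $W(\rE_8)$ are conjugate~\cite{Carter}. Hence $z$ acts on $\Lambda^\eps$ as a pair of $5$-cycles $(\pi,\pi')$ in the Weyl group $S_5\times S_5$ of two orthogonal sublattices $\rA_4(2)$. Let $M\subset C(\eps)$ be the preimage of the rotation subgroup of $S_5\times S_5$. Thus $|M|=2^9\cdot7200$. Let $Q$ be a Sylow $5$-subgroup of $M$ containing $z$.

By a \emph{simplex} we mean five points of $\Lambda$ at mutual squared distance $4$. Its vertices have squared distance $8/5$ from its centroid. Write the roots of the first $\rA_4(2)$ as $a_i-a_j$, and let $c$ be the centroid of the simplex $\Delta=\{a_0-a_j\mid 0\leq j\leq4\}$. The group $S_5$ permutes $\Delta$ up to translations. So $M$ fixes $u=5c+5\Lambda$, a non-zero vector of $U$. We call the conjugates of $\gen u$ \emph{simplex lines}.

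\begin{lem}\label{M}
$M$ is the stabilizer of $u$ in $\Co$, and $V^M=V_+^Q=\gen u$.
\end{lem}

\begin{proof}
Let $\xi\in\Lambda\setminus\Delta$. Its mean squared distance from $\Delta$ is $|\xi-c|^2+8/5\geq4$. So $\Delta$ is the set of points nearest to $c$, and the stabilizer of $u$ permutes $\Delta$. The kernel of this action fixes the first $\rA_4(2)$. This lattice is the fixed lattice of $O.(1\times A_5)$, and has determinant $80$. So it is no.~100, with stabilizer of order $30720$. Since $120\cdot30720=|M|$, the first claim follows.

By the formula for $H^1$ in Section~\ref{general}, the fixed space of $(\pi,1)$ on $V_+$ is the reduction of the second $\rA_4(2)$. On this space $(1,\pi')$ fixes just a line. Finally $V^M\subseteq V_+$, as $\eps\in M$.
\end{proof}

Consider the simplices that are orbits of an affine isometry of $\Lambda$ with linear part $z$. Let $\C$ be the set of vectors $5c+5\Lambda$ in $V^z\setminus R$, where $c$ is the centroid of such a simplex. It contains $u$, is invariant under $N(z)$, and consists of singular vectors. If two distinct simplices are orbits of the same isometry, their mean squared distance $16/5+|c-c'|^2$ is at least $4$. Hence
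\begin{equation}\label{sep}
|5c-5c'|^2\geq20 .
\end{equation}
In particular, two vectors of $\C$ never differ by the image of some $e_i-e_j$, which has norm $10$.

\begin{lem}\label{Nz}
The $e_i$ can be labelled so that the following hold, with
$K=\{\sum x_ie_i\in R_0\mid\sum ix_i=0\}$.
\begin{itemize}\itemsep0pt
\item[(a)] $\C\cap(u+R)=u+K$, and this is the $Y$-orbit of $u$. The group $N(z)$ is transitive on $\C$, and $\C$ meets every coset of $R$ in $V^z\setminus R$. The group $Y/Z$ acts freely on $V^z\setminus R$.
\item[(b)] $N_M(z)/Z$ acts faithfully on $R$, as $\{\pm1\}\times AGL_1(5)$, with $\eps=-1$. An element of $N_M(z)$ has determinant $1$ on $U$ only if it lies in $C_M(z)=\gen\eps\times Q$.
\item[(c)] $Q$ contains an element of class $5A$.
\item[(d)] A subgroup of $N(z)$ of order $125$ or $625$ that contains $z$ and is different from $Y$ fixes exactly one line of $V$. This is a hole line.
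\end{itemize}
\end{lem}

\begin{proof}
We have $Y\cap M=Z$, because $M$ centralizes $\eps$. So $x\mapsto(x-1)u$ is an injective homomorphism $Y/Z\to R$. Its image $K$ is a plane, lies in $R_0$, and contains no $e_i-e_j$ with $i\neq j$. A linear form on $R_0$ with kernel $K$ therefore takes five distinct values on the $e_i-e_0$. We use these values as labels. Every vector of $R_0\setminus K$ is congruent to some $e_i-e_j$ modulo $K$. By~\eqref{sep}, $\C\cap(u+R)=u+K$.

The fixed space of $z$ on $O/\gen\eps$ has dimension $0$, $4$ or $8$. As $32\nmid|C(z)|$, it is $0$. The normalizer of $\gen{(\pi,\pi')}$ in $M/O$ is $5^2{:}4$. So $|N_M(z)|=200$ and $C_M(z)=\gen\eps\times Q$. The $N(z)$-orbit of $u$ thus has $600$ elements. It has $25$ in each coset of $R$ that it meets, so it meets all $24$ non-zero cosets. This proves (a), since $(x-1)w$ depends only on $w+R$ for $x\in Y$.

The involutions of $Y{:}4$ act as $-1$ on $V^z/R$, so $M\cap Y{:}4=Z$. Hence $N_M(z)/Z$, of order $40$, embeds in the stabilizer of $K$ in $\{\pm1\}\times S_5$. That stabilizer is $\{\pm1\}\times AGL_1(5)$. The determinant on $U$ is the multiplier $\mu$ of the alternating form attached to $z$ on $\Lambda^\eps$. This proves (b).

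An element of $Q\setminus Z$ acts on $L$ as a $5$-cycle, so $\Lambda^Q=0$. The element of $Q$ over $(\pi,1)$ fixes a lattice $\rA_4(2)$, which does not embed in $L$. So it is of class $5B$, and \eqref{abc} gives (c).

A group as in (d) meets $Y$ in more than $Z$, so its fixed space lies in $R$ by (a). It also induces a $5$-cycle, and a $5$-cycle fixes just one line of $R$. This line is fixed by a Sylow $5$-subgroup of $\Co$. Since $D$ contains such a subgroup, it is a hole line.
\end{proof}

Let $y\in Q$ and $\sigma\in N_M(z)$ induce $e_i\mapsto e_{i+1}$ and $e_i\mapsto e_{2i}$. Then $R$ is uniserial for $y$, with non-zero submodules
$$R\supset R_0\supset K\supset R^y=\gen{\textstyle\sum ie_i}.$$
By Lemmas~\ref{M} and~\ref{Nz},
\begin{equation}\label{VQ}
V^Q=\gen u\oplus R^y\ \text{ contains five simplex lines and one hole line.}
\end{equation}

\begin{lem}\label{vectors}
Let $w\in V^z\setminus R$. If $w$ is singular, then $w\in\C$ or $w$ spans a hole line. If $w$ is not singular, then its stabilizer in $\Co$ fixes a vector of $\C$.
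\end{lem}

\begin{proof}
Write $w=5x+5\Lambda$, and let $\rho$ be the squared distance from $x$ to $\Lambda$. The norm of $w$ is $25\rho$ modulo $5$. If $\rho=2$, then $w$ spans a hole line. So let $\rho<2$.

Since $w\notin R$, the affine action of $z$ about $x$ fixes no lattice point. Take a $z$-orbit of nearest points. Let $c$ be its centroid and $d_1$, $d_2$ the squared distances of its sides and diagonals. Then $\lambda=5(x-c)$ lies in $L$, and
$$25\rho=5(d_1+d_2)+(\lambda,\lambda)<50 .$$
So the orbit is a simplex, $5c$ represents a vector of $\C$, and $(\lambda,\lambda)\in\{0,4,6\}$. If $w$ is singular, then $\lambda=0$ and $w\in\C$.

Otherwise we may assume, replacing $w$ by $2w$ if necessary, that its norm is $4$ modulo $5$. Then $(\lambda,\lambda)=4$ for every orbit of nearest points. Two orbits would give $|5c-5c'|^2\leq16$, contrary to~\eqref{sep}. So there is just one orbit, and the stabilizer of $w$ fixes its centroid.
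\end{proof}

Suppose that $w\in V^z\setminus R$ spans a hole line. Then $z$ acts freely on the $30$ vertices of the hole. It is not in $B$, since it would then rotate all six pentagons and be fixed-point-free. Hence
\begin{equation}\label{pent}
z\text{ permutes five pentagons cyclically and rotates the sixth non-trivially.}
\end{equation}

\subsection{Groups without elements of class $5A$}

\begin{prop}\label{cyclic}
Let $H$ be $5$-exceptional with Sylow $5$-subgroup $Z$. Then $V^H$ is a simplex line, a hole line, or a conjugate of one of
\begin{gather*}
U\oplus R,\qquad U\oplus\gen{e_0},\qquad U,\\
\gen u\oplus R^{\sigma^2},\qquad\gen u\oplus R^{-\sigma^2},\qquad\gen u\oplus R^{\sigma},\qquad\gen u\oplus R^{-\sigma}.
\end{gather*}
These seven spaces are exceptional and pairwise non-conjugate, and $Z$ is a Sylow subgroup of the pointwise stabilizer of each.
\end{prop}

\begin{proof}
By~\eqref{res}, $V^H\cap R=\overline{\Lambda^H}$, and there is a vector $w\in V^H\setminus R$.

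\smallskip\noindent{\bf Step 1:} \emph{$H$ fixes a vector of $\C$, or $V^H$ is a hole line.}
By Lemma~\ref{vectors} we may assume that $w$ spans a hole line, so that $H\subseteq D$. If $Z$ is normal in $H$, then $H/Z$ acts on the affine plane $\C\cap(w+R)$. It has order prime to $5$, so it fixes a point.

Otherwise, since $H\cap B=1$, the image of $H$ in $PGL_2(5)$ contains $PSL_2(5)$. So $H$ is transitive on the pentagons. By~\eqref{pent}, a vector of $\Lambda^H$ has component $0$ in the sixth $4$-space, and hence in all six. Thus $\Lambda^H=0$ and $V^H$ embeds in $V^z/R$. Moreover $H$ contains an element inverting $z$. This element is non-trivial on $V^z/R$. Indeed, it would otherwise lie in $YN_M(z)$ by Lemma~\ref{Nz}(a), contradicting Lemma~\ref{Nz}(b). So $V^H=\gen w$.

\smallskip
Conjugating in $N(z)$, we may now assume $H\subseteq M$. Then $V^H=V_+^H\oplus\overline{\Lambda^H}$, and $V_+^H$ is $\gen u$ or $U$. Put $F=H\cap O$.

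\smallskip\noindent{\bf Step 2:} \emph{The case $F\neq1$.}
If $\eps\in F$, then $V^H$ is $\gen u$ or $U$. Otherwise $F$ is elementary abelian of order at most $16$. Since $z$ acts on it without fixed points, $|F|=16$. Non-central elements of $O$ have trace $0$ in degree $16$, so $F$ fixes a lattice $\Z\lambda$ of rank one orthogonal to $\Lambda^\eps$. It is fixed by $z$, and so $\Lambda^{FZ}=\Z\lambda\subset L$.

The determinant of $\Lambda^F$ and the index of $\Lambda^\eps\oplus\Z\lambda$ in it are powers of $2$. So $(\lambda,\lambda)$ is a power of $2$, and $\Z\lambda$ is no.~273, 275 or~281. Its stabilizer contains $Y$, which leaves only no.~273, of norm $4$. Conjugating by $Q$, we get $\lambda=\pm e_0$. Thus $V^H$ is one of $\gen u$, $U$, $\gen{u,e_0}=\gen u\oplus R^\sigma$ and $U\oplus\gen{e_0}$.

Such a group $F$ exists. Indeed, $z$ makes $O/\gen\eps$ a plane over $\F_{16}$. On each of its $17$ lines the invariant quadratic form vanishes at $15$ or at $5$ non-zero vectors. The total is $135$, so it vanishes identically on five lines. The preimage of such a line is $\gen\eps\times F$ with $F$ normalized by $z$.

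\smallskip\noindent{\bf Step 3:} \emph{The case $F=1$.}
Now $H$ embeds in $S_5\times S_5$. Let $H_0$ be its intersection with $A_5\times A_5$. If both projections of $H_0$ are solvable, they lie in $D_{10}$, and $Z$ is normal in $H$. Otherwise $H_0$ is a diagonal $A_5$, because $25\nmid|H|$.

In the latter case let $T=N_{H_0}(z)\cong D_{10}$. Its involutions act on $L$ as conjugates of $\pm\sigma^2$, so $\rk\Lambda^T=2$. Averaging traces over $T$ shows that these involutions have trace $0$. Averaging over $H_0$ then gives $\rk\Lambda^{H_0}=\chi/3$, where $\chi\in\{-12,-3,0,6\}$ is the trace of an element of order $3$. So $\Lambda^{H_0}$ is $0$ or $\Lambda^T$. By Lemma~\ref{Nz}(b) and~\eqref{res}, $V^{H_0}$ is $\gen u$ or $V^T$. Also $H=H_0N_H(z)$.

In all cases, therefore, $V^H$ is $\gen u$ or $V^{N_H(z)}$. The group $N_H(z)/Z$ is a $2$-subgroup of $\{\pm1\}\times AGL_1(5)$ not containing $-1$. So it is conjugate to $1$, $\gen{\pm\sigma^2}$ or $\gen{\pm\sigma}$. By Lemma~\ref{Nz}(b), these give $U\oplus R$ and the last four spaces of the list.

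\smallskip\noindent{\bf Step 4:} \emph{The seven spaces.}
Each space $W$ in the list has appeared as the fixed space of a $5$-exceptional group, and $S(W)\subseteq M$. None lies in $V^Q$, and $Q$ is the only Sylow $5$-subgroup of $M$ containing $z$. So $Z$ is a Sylow subgroup of $S(W)$. By~\eqref{res}, $\Lambda^{S(W)}$ reduces to $W\cap R$. In the order of the list, these lattices are
\begin{gather*}
L,\qquad \Z e_0,\qquad 0,\qquad \gen{e_0,\,e_1+e_4},\qquad\gen{e_1-e_4,\,e_2-e_3},\\
\Z e_0,\qquad\Z(e_1+e_4-e_2-e_3).
\end{gather*}
They are nos.~122, 273, 290, 225, 262, 273, 279. Together with $\dim W$, they distinguish the seven spaces.
\end{proof}

\begin{prop}\label{pure}
Let $H$ be $5$-exceptional, of order divisible by $25$, and without elements of class $5A$. Then $H$ contains a pure subgroup, and $V^H$ is a hole line or a conjugate of
$$\Pi=\gen{u+e_1-e_0}\oplus R^y .$$
The plane $\Pi$ is exceptional, and the Sylow $5$-subgroups of $S(\Pi)$ are pure of order $25$.
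\end{prop}

\begin{proof}
Let $P$ be a Sylow $5$-subgroup of $H$, and suppose that it has no pure subgroup. By~\eqref{abc}, each subgroup of order $25$ has $(a,b,c)=(0,5,1)$ and a fixed lattice of rank $4$. Choose one that is normal in $P$. Its subgroup of class $5C$ is central in $P$, and we may take it to be $Z$. Then $\gen{z,x}$ fixes $L$ for every $x\in P$. So $P\subseteq Y$ and $V^P=R$ by Lemma~\ref{Nz}(a). Thus $P$ is not $5$-exceptional, a contradiction.

So $H$ contains a pure subgroup $T$. Up to conjugacy, $T=\gen{z,xy}$ with $x\in Y$. The fixed space of $xy$ on $V^z/R$ is spanned by $u$. For $q\in R$, the vector $u+q$ is fixed if and only if
\begin{equation}\label{solve}
(1-y)q=(x-1)u\in K .
\end{equation}
This equation has a solution $q\in R_0$, which is unique modulo $R^y$. So $V^T=\gen{u+q}\oplus R^y$. If $q\in K$, then $T$ fixes a vector of $\C$ and is conjugate to $Q$, contradicting Lemma~\ref{Nz}(c). The group $Y\gen\sigma$ is transitive on $u+(R_0\setminus K)$ and preserves $R^y$. Hence $V^T$ is conjugate to $\Pi$. All lines of $\Pi$ are hole lines, by Lemmas~\ref{Nz} and~\ref{vectors}. This proves the claim about $V^H$.

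Conversely, let $q=e_1-e_0$ and choose $x\in Y$ satisfying~\eqref{solve}. Then $T=\gen{z,xy}$ has fixed space $\Pi$ and fixed lattice $0$, so $\Pi$ is exceptional. Regard $T$ as a subgroup of the group of the hole belonging to $u+q$. By~\eqref{pent}, $T\cap B$ is generated by a word $(\pm\beta,\dots,\pm\beta,\alpha)$. Self-orthogonality gives $\alpha^2+5\beta^2=0$ in $\F_5$, so $\alpha=0$. This word has trace $-5+4=-1$. Every element of $T\setminus B$ permutes five pentagons and rotates the sixth non-trivially, so it has trace $-1$ as well. Thus $T$ is pure.

A subgroup of order $125$ containing $T$ centralizes some non-trivial element of $T$, and has fixed lattice $0$. By Lemma~\ref{Nz}(d) it fixes only a line. So $T$ is a Sylow subgroup of $S(\Pi)$.
\end{proof}

\subsection{Groups containing an element of class $5A$}

Let $g\in Q$ be of class $5A$. We use the notation $E$, $\Nb$ and $\Gamma=2.J_2$ of Section~\ref{general}, and the following facts~\cite{Atlas}. Traces refer to the complex representation of degree $6$.
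\begin{itemize}\itemsep0pt
\item The non-central involutions of $\Gamma$ form two classes, represented by $r$ and $-r$, with traces $2$ and $-2$.
\item The elements of $\Gamma$ with square $-1$ form one class. The centralizer in $J_2$ of the image of such an element is $2^2\times A_5$.
\item $J_2$ has one class of elements of order $4$. Their preimages have traces $\pm2$. Hence they have eigenvalues $\pm(1,1,2,2,3,3)$ on $E$, and their squares are conjugate to $-r$.
\item There are two classes of elements of order $3$, with traces $-3$ and $0$.
\item $J_2$ has two classes of subgroups of order $5$, with centralizers $5\times A_5$ (\emph{first kind}) and $5\times D_{10}$ (\emph{second kind}). The normalizer of a Sylow $5$-subgroup is $5^2{:}D_{12}$. No element of $J_2{:}2$ outside $J_2$ commutes with an element of order $5$.
\end{itemize}
We also use that $\F_5^*\Gamma$ has two orbits on the non-zero vectors of $E$, of lengths $7560$ and $8064$ (Liebeck~\cite{Liebeck}).

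\begin{prop}\label{J2}
The non-zero fixed-point subspaces contained in $E$ lie in exactly twelve $\Co$-orbits. There is one each in dimensions $6$, $4$ and $3$, there are seven of planes, and there are two of lines.
\end{prop}

\begin{proof}
{\bf Lines.} The two orbits of vectors have stabilizers of orders $640$ and $600$ in $\Nb$. Now $E$ contains $u$, and $125\nmid|M|$. It also contains the hole line of a Sylow $5$-subgroup of $\Co$ containing one of $N(g)$. So the lines of $E$ are simplex lines, with $|X(W)|=640$, and hole lines, with $|X(W)|=600$. Both are fixed-point subspaces. For a plane $W$, let $s(W)$ be the number of simplex lines in $W$. This is an invariant of its $\Co$-orbit.

\smallskip\noindent
{\bf Elements of order $5$.} A Sylow $5$-subgroup of $N(g)$ is abelian of order $125$ and contains a conjugate of $Q$. By Lemma~\ref{Nz}(d) it fixes exactly one line. Comparing orders, the stabilizer of this line in $J_2{:}2$ is the Sylow normalizer. Thus the hole lines of $E$ correspond bijectively to the Sylow $5$-subgroups of $J_2$.

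By~\eqref{VQ}, the fixed space of $Q/\gen g$ is a plane $W_5$ with $s=5$. So $Q/\gen g$ lies in just one Sylow subgroup, and is of the second kind. A subgroup of the first kind therefore fixes no simplex line. It lies in six Sylow subgroups, so its fixed space is a plane $W_0$ with $s=0$. A fixed-point subspace $W$ with $5\mid|X(W)|$ is thus a line or a conjugate of $W_0$ or $W_5$. These two planes are isotropic, since a unipotent element fixing a non-degenerate plane also fixes a vector in its complement.

\smallskip
From now on let $X=X(W)$ be non-trivial of order prime to $5$, and let $\dim W\geq2$. Then $W=E^X$ by Lemma~\ref{fpf}(b). Elements of order $7$, and those of order $3$ and trace $-3$, fix no non-zero vector.

\smallskip\noindent
{\bf The case $X\subseteq\Gamma$.} Here $W$ is non-degenerate. If $X$ contains an element of order $3$ or a conjugate of $-r$, then $W$ is the fixed plane of that element. Otherwise $X$ is a $2$-group with no element of order $4$, and all its involutions are conjugate to $r$. A four-group of such involutions would have a fixed space of odd dimension $(6+3\cdot2)/4$, which is impossible. So $X=\gen r$ up to conjugacy, and $W=E^r$ has dimension $4$.

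The two planes just found are not conjugate. The first has $s=0$, since $3\nmid640$. The second is conjugate to $E^\eps=V_+^g$, which contains $u$. By Lemma~\ref{fpf}(b), neither is $\Co$-conjugate to an isotropic plane of $E$.

\smallskip\noindent
{\bf The case $X\not\subseteq\Gamma$.} Here $W$ is isotropic. The fixed space of $X\cap\Gamma$ is non-degenerate and contains $W$, so it has dimension at least $4$. By the previous case, $X\cap\Gamma$ is $1$ or $\gen r$, up to conjugacy. In particular $X$ is abelian. Choose $t\in X$ with $\mu(t)=-1$. Then $t=2t'$ with $t'\in\Gamma$, and $t^2$ is $r$ or $1$.

Suppose $t^2=r$. Then $t'$ has order $4$ in $J_2$. So $W$ is the eigenplane for the eigenvalue $2$ or $3$ of an element with eigenvalues $(1,1,2,2,3,3)$. These elements form one class of $\Gamma$, which is closed under inversion. We therefore get one orbit of planes $W_6$. It has $s=6$, because $5^2{:}D_{12}$ has no element of order $4$.

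Suppose $t^2=1$. Then $t'^2=-1$, so the possible $t$ form one $\Gamma$-class, of size $5040$. The space $E^t$ is isotropic of dimension $3$, and it gives one orbit. It remains to find the planes in $E^t$ that are fixed by an element of $C=C_{\Nb}(t)$.

We have $\Nb=\Gamma C$ and $|C/\F_5^*|=240$. The group $C$ contains the preimage in $\Gamma$ of the factor $A_5$ of $2^2\times A_5$. This preimage is $2\times A_5$, since $-1$ has determinant $-1$ on $E^t$. The group $A_5$ is non-trivial on $E^t$, because $E^{-t}$ is dual to $E^t$. So it acts as $\Omega_3(5)$. The image of $C$ in $PGL(E^t)$ normalizes it, and so lies in $SO_3(5)\cong S_5$. The image is all of $S_5$, because elements of $C\setminus\F_5^*\Gamma$ centralize no element of order $5$. As $C$ contains the scalars, the planes we seek are the eigenplanes of the involutions of $SO_3(5)$. There are two classes of these.

The lines of $E^t$ form $S_5$-orbits of lengths $6$, $10$ and $15$. Those in the first two orbits are fixed by a subgroup of order $5$ of the first kind, or by an element of order $3$. So they are hole lines. The other $15$ are the axes of the even involutions. Their stabilizers in $C/\F_5^*$ have order $16$, which does not divide $600$, so they are simplex lines. The eigenplane of an involution contains the axis of another exactly when the two commute. Hence an even involution gives a plane $W_2$ with $s=2$, and a transposition gives a plane $W_3$ with $s=3$.

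\smallskip
The isotropic planes $W_0$, $W_2$, $W_3$, $W_5$, $W_6$ are distinguished by $s$. Adding the two non-degenerate planes, the two lines, and $E$, $E^r$, $E^t$, we obtain twelve orbits.
\end{proof}

A $5$-exceptional group does not have a Sylow $5$-subgroup that is trivial or of class $5B$. So it is covered by Proposition~\ref{cyclic}, \ref{pure} or~\ref{J2}. The orbits in the three lists are distinguished by the Sylow subgroups of their stabilizers. Thus:

\begin{cor}\label{five}
For $p=5$ there are $7+1+12=20$ orbits of exceptional subspaces. \qed
\end{cor}

\section{The $29$ exceptional orbits}\label{final}

Table~\ref{table} collects the orbits found in Section~\ref{construction}.

\begin{table}[ht]
\caption{Orbits of exceptional subspaces $W\subseteq\Lambda/p\Lambda$. The third column is the number of orbits in the row. The last column is the number of $\Lambda^{S(W)}$ in~\cite[Table~1]{HM}; no.~290 is the zero lattice.}\label{table}
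\smallskip\centering\small
\begin{tabular}{rrrll}
$p$&$\dim$&orbits&$W$&no.\\\hline
13&2&1&$E$&290\\
&1&2&eigenlines of elements of order $3$ and $4$ of $S_4$&290\\\hline
7&4&1&$E$&290\\
&2&3&eigenplanes of $(123)$, $(123)(456)$, $(12)(34)(56)$&290\\
&1&2&eigenlines of the Sylow $3$- and $7$-subgroups of $S_7$&290\\\hline
5&6&1&$E$&290\\
&4&1&$E^r$&290\\
&3&1&$E^t$&290\\
&2&2&$E^\eps$; the fixed plane in $E$ of an element of order $3$&290\\
&2&5&$W_0$, $W_2$, $W_3$, $W_5$, $W_6$&290\\
&1&2&the simplex line $V^M$; the hole line $V^D$&290\\
&2&1&$\Pi$&290\\
&6&1&$U\oplus R$&122\\
&3&3&$U\oplus\gen{e_0}$, \ $\gen u\oplus R^{\sigma^2}$, \ $\gen u\oplus R^{-\sigma^2}$&273, 225, 262\\
&2&3&$U$, \ $\gen u\oplus R^{\sigma}$, \ $\gen u\oplus R^{-\sigma}$&290, 273, 279\\\hline
\end{tabular}
\end{table}

\paragraph{Cohomology.}
The next result allows us to pass from $\F_p$ to general coefficients.

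\begin{prop}\label{coh}
Let $H$ be $p$-exceptional, where $p\geq5$. Then the part of $H^1(H,\Lambda)$ prime to $6$ is killed by $p$, and $\Lambda^H=\Lambda^{S(V^H)}$. Moreover, $H$ is not a lattice stabilizer.
\end{prop}

\begin{proof}
If $H$ contains a fixed-point-free element of order $p$, then $(\Lambda\otimes\Q/\Z)^H$ is killed by $p$. By Lemma~\ref{primes} this settles the first claim for $p=7$ and $13$. It also shows that $H$ is exceptional for only one prime $p\geq5$.

Let $p=5$, and let $H$ have no element of class $5A$. If $Z$ is a Sylow subgroup, the claim follows by restriction. Otherwise $H$ contains a pure group $T=\gen{z,xy}$. The element $xy$ fixes five points of $L\otimes\Q/\Z$, and five points of $H^1(Z,\Lambda)\cong V^z/R$. So $(\Lambda\otimes\Q/\Z)^T$ has order at most $25$. It contains a copy of the plane $V^T$, so it is killed by $5$.

If $\Lambda^H=0$, the second claim is clear. The third holds because the stabilizer of the zero lattice contains $-1$ and fixes no non-zero vector of $V$.

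If $\Lambda^H\neq0$, then $p=5$, we may take $Z$ to be a Sylow subgroup of $H$, and $\dim V^H\geq2$. By Proposition~\ref{cyclic}, $Z$ is also a Sylow subgroup of $S(V^H)$. By~\eqref{res}, the primitive lattices $\Lambda^{S(V^H)}\subseteq\Lambda^H$ have the same reduction, so they are equal. Finally, the stabilizer of $\Lambda^H$ contains $Y$, so it is larger than $H$.
\end{proof}

\paragraph{Reduction of the $290$ lattices.}
By Proposition~\ref{coh}, $V^G=\overline{\Lambda^G}$ for every lattice stabilizer $G$. The stabilizer of this space can nevertheless be larger than $G$.

\begin{prop}\label{absorb}
For a lattice stabilizer $G$, the space $W=\overline{\Lambda^G}$ is exceptional if and only if $p=5$ and $\Lambda^G$ is no.~$284$ or no.~$285$.
\end{prop}

\begin{proof}
Suppose first that $W$ is one of the seven spaces of Proposition~\ref{cyclic}. The bilinear form has rank one on $V^z$. So $\Lambda^G$ has rank $n\geq2$, and its discriminant group has $5$-rank at least $n-1$. The lattices with this property are nos.
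$$122,\ 159,\ 167,\ 204,\ 223,\ 225,\ 237,\ 239,\ 246,\ 249,\ 255,\ 257,\ 262,\ 264,\ 265,\ 272 .$$
In each case $5$ divides $|G|$. Since $G\subseteq S(W)$, the group $G$ contains a conjugate of $z$, and hence a conjugate of $Y$. This contradicts Proposition~\ref{cyclic}.

All other exceptional spaces are singular, so $p$ divides every inner product in $\Lambda^G\neq0$. For $p=13$ there is no such lattice. For $p=7$ there are nos.~283 and 286, of rank one and norms $28$ and $42$. For $p=5$ there are nos.~277, 279, 284 and 285, of rank one and norms $10$, $20$, $40$ and $60$. There are also nos.~262, 264 and 272, which are $\Z^2(10)$, $\rA_2(10)$ and $\Z^2(20)$. Except for nos.~284 and 285, all these lattices are spanned by vectors of norm less than $p^2$. For them $S(W)=G$ by~\eqref{short}, so $W$ is not exceptional.

Finally, take the preimages in $M$ of the rotation subgroups of $S_4\times S_5$ and $(S_2\times S_3)\times S_5$. They fix lattices of rank one in the first $\rA_4(2)$. In the coordinates $a_i$, these are spanned by $(4,-1,-1,-1,-1)$ and $(3,3,-2,-2,-2)$, of norms $40$ and $60$. So they are nos.~284 and 285. Both reduce to $\gen u$.
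\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call $H$ \emph{closed} if it is the pointwise stabilizer of $(\Lambda\otimes A)^H$. The orbits of fixed-point subgroups correspond bijectively to the conjugacy classes of closed subgroups.

Suppose that $H$ is $p$-exceptional for a prime $p$ with $A[p]\neq0$. By~\eqref{smith} and Proposition~\ref{coh}, $p$ is unique and
\begin{equation}\label{formula}
(\Lambda\otimes A)^H=\Lambda^H\otimes A+V^H\otimes A[p].
\end{equation}
The pointwise stabilizer of this group is $S(V^H)$, since $S(V^H)$ fixes $\Lambda^H$. So the closed groups of this kind are exactly the groups $S(W)$, where $W$ is exceptional for a prime $p$ with $A[p]\neq0$. By Lemma~\ref{primes}, Proposition~\ref{seven} and Corollary~\ref{five}, they form $20\delta_5+6\delta_7+3\delta_{13}$ classes.

For any other $H$, equation~\eqref{smith} gives $(\Lambda\otimes A)^H=\Lambda^H\otimes A$. If such an $H$ is closed, it is a lattice stabilizer. By Proposition~\ref{coh}, all $290$ classes of lattice stabilizers are of this second kind. It remains to decide which of them are closed.

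Let $G$ be a lattice stabilizer which is not closed, and let $H\supsetneq G$ be the pointwise stabilizer of $\Lambda^G\otimes A$. Then $\Lambda^H\subsetneq\Lambda^G$ and $(\Lambda\otimes A)^H=\Lambda^G\otimes A$. So $H$ is of the first kind, for some $p$. By~\eqref{formula}, $(\Lambda^G/\Lambda^H)\otimes A$ is killed by $p$. Hence $pA=0$, and $\overline{\Lambda^G}=V^H$ is exceptional. By Proposition~\ref{absorb}, $p=5$ and $\Lambda^G$ is no.~284 or 285. Conversely, if $5A=0$, these two groups are not closed, and the total is $290-2+20=308$.
\end{proof}

Corollary~\ref{fields} is the case in which $A$ is the additive group of $k$.

\paragraph{Characteristics $2$ and $3$.}
The orbits in these two characteristics remain undetermined. We can show that they too include spaces which are not reductions of fixed-point lattices. For $p=3$, take $g$ fixed-point-free of order $3$. Then $(\Lambda/3\Lambda)^g$ has dimension $12$, and the bilinear form vanishes on it. For $p=2$, take $g$ with $g^2=-1$. Then $(\Lambda/2\Lambda)^g$ is the image of $1+g$. It has dimension $12$, and its vectors have norms divisible by $4$. The fixed-point lattices of rank $12$ are nos.~3, 4 and 5. Their genus symbols show that none has all inner products divisible by $3$, and none has all norms divisible by $4$.

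Combining this with Lemma~\ref{primes} and Proposition~\ref{absorb}, we see that every fixed-point subspace of $\Lambda\otimes k$ is spanned by a fixed-point sublattice if and only if the characteristic of $k$ is not $2$, $3$, $5$, $7$ or $13$.

\end{document}
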